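\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\title{$C^{1,1}$ Regularity for Homogeneous Complex Hessian Equations\\
on Punctured Weakly Pseudoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the Green function of the complex $k$-Hessian operator,
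$2\le k\le n$, is locally $C^{1,1}$ away from its pole on every smooth bounded
domain with a $k$-subharmonic defining function. Neither strict
pseudoconvexity nor finite type is assumed. The real Hessian is bounded by
$C(|z|^{-2n/k}+\operatorname{dist}(z,\partial\Omega)^{-1})$, and it stays
bounded near each strictly $(k-1)$-pseudoconvex boundary point. This contains
the theorems of Gao, Ma, Yu and Zhang and of B\l{}ocki. The power of the
boundary distance is optimal: we construct a smooth convex domain whose Green
function is not $C^1$ up to the boundary.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\C^n$ be a bounded domain containing the origin, and let
$2\le k\le n$. Put $\Phi(z)=-|z|^{2-2n/k}$ if $k<n$ and $\Phi(z)=\log|z|$ if
$k=n$. The Green function of the complex $k$-Hessian operator is the continuous
$k$-subharmonic solution of
\begin{equation}\label{eq:green}
\begin{cases}
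(dd^cu)^k\wedge\omega^{n-k}=0&\text{in }\Omega\setminus\{0\},\\
u=0&\text{on }\partial\Omega,\\
u=\Phi+O(1)&\text{as }z\to0,
\end{cases}
\end{equation}
where $\omega=dd^c|z|^2$. We omit $k=1$, which is the Laplace equation.

A smooth defining function $\rho$ of $\Omega=\{\rho<0\}$ is called
\emph{$k$-subharmonic} if it is $k$-subharmonic in $\Omega$ near
$\partial\Omega$. A boundary point is \emph{strictly $(k-1)$-pseudoconvex} if
the eigenvalues of the Levi form there lie in the open G\aa rding cone
$\Gamma_{k-1}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $2\le k\le n$, and let $\Omega\ni0$ be a smooth bounded domain with a
$k$-subharmonic defining function $\rho$. Then \eqref{eq:green} has a unique
solution $u$, and $u\in C^{1,1}_{\mathrm{loc}}(\Omega\setminus\{0\})$.
Moreover:
\begin{enumerate}
\item[\rm(i)] almost everywhere in $\Omega$,
\[
|Du|\le C|z|^{1-2n/k},\qquad |D^2u|\le C\big(|z|^{-2n/k}+|\rho|^{-1}\big);
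\]
\item[\rm(ii)] almost everywhere near $\partial\Omega$, and for every real
vector $\xi$,
\[
D^2u[\xi,\xi]\le C\big(|\xi|^2+\ip{\xi}{D\rho}^2/|\rho|\big);
\]
\item[\rm(iii)] $D^2u$ is bounded near every strictly $(k-1)$-pseudoconvex
boundary point.
\end{enumerate}
\end{theorem}

For $k=n$, Lempert \cite{Lempert} showed that $u$ is smooth away from the pole
when $\Omega$ is strongly convex. On strongly pseudoconvex domains Guan
\cite{Guan} proved $C^{1,\alpha}$ regularity and B\l{}ocki \cite{Blocki2000}
proved $C^{1,1}$ regularity up to the boundary, which is optimal by \cite{BD}.
For $k<n$, Gao, Ma and Zhang \cite{GMZ} obtained a $C^{1,\alpha}$ solution when
every boundary point is strictly $(k-1)$-pseudoconvex. Under the same
hypothesis Gao, Ma, Yu and Zhang \cite{GMYZ} recently proved that
$|D^2u|\le C|z|^{-2n/k}$ on $\overline\Omega\setminus\{0\}$. (Their solution is
$u-1$.)

If all boundary points are strictly $(k-1)$-pseudoconvex, then
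$-\mathrm{dist}+C\,\mathrm{dist}^2$ is $k$-subharmonic near the boundary.
Hence parts (i) and (iii) contain the $C^{1,1}$ theorems of \cite{GMYZ} and
\cite{Blocki2000}. Theorem~\ref{thm:main} also covers all smooth bounded convex
domains, and every bounded regular sublevel set of a smooth $k$-subharmonic
function, however degenerate the Levi form is. In this generality regularity up
to the boundary fails.

\begin{theorem}\label{thm:example}
For all $2\le k\le n$ there is a smooth bounded convex domain $\Omega\ni0$ for
which $Du$ has no continuous extension to $\partial\Omega$. In particular,
$|\rho|^{-1}$ in Theorem~\ref{thm:main}{\rm(i)} cannot be replaced by
$|\rho|^{-\theta}$ with $\theta<1$.
\end{theorem}

If $u$ is $C^{1,1}$ up to the boundary, then by the Hopf lemma $u$ is itself a
$k$-subharmonic defining function of class $C^{1,1}$. So, apart from the
smoothness of $\rho$, our hypothesis is necessary for the conclusion of
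\cite{GMYZ}. One would like the interior regularity to hold on every smooth
bounded domain on which \eqref{eq:green} is solvable. We do not settle this.
For $k=n$ the worm domains of \cite{DF} are among the cases not covered.

We work with an approximating problem. Write $H[v]$ for the complex Hessian,
normalized to have the eigenvalues of $(2v_{i\bar j})$. For small $r>0$ put
\[
\rho_r=\rho+r(1+|z|^2),\qquad \Sigma_r=\{\rho_r=0\},\qquad
\Omega_r=\{\rho_r<0\}\setminus\overline{B_r}.
\]
Let $u^{\eps,r}$ be the admissible solution of
\begin{equation}\label{eq:approx}
\begin{cases}
\sigma_k(H[u^{\eps,r}])=\eps^k&\text{in }\Omega_r,\\
u^{\eps,r}=\underline u&\text{on }\partial B_r,\\
u^{\eps,r}=0&\text{on }\Sigma_r,
\end{cases}
\end{equation}
where $\rho$ is normalized and the subsolution $\underline u$ is constructed in
Section~\ref{sec:approx}.

\begin{theorem}\label{thm:approx}
If $r$ is small and $0<\eps\le\eps_0(r)$, then $u^{\eps,r}$ satisfies
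{\rm(i)--(iii)} in $\Omega_r\setminus B_{2r}$, with $\rho_r$ in place of
$\rho$. The constants and neighborhoods do not depend on $\eps$ or $r$.
\end{theorem}

The argument of \cite{GMYZ} carries a bound for $D^2u$ from the boundary to
the interior. By Theorem~\ref{thm:example} no such bound is available here, and
we use only the tangential second derivatives on the boundary. We compare
$D^2u$ with a quadratic form that blows up in the normal direction, and test
the comparison on affine vector fields that preserve the equation. This bounds
the Hessian in a boundary strip by its values on the inner edge of the strip.
For $k<n$ we then prove a reverse inequality with an arbitrarily small
constant, using that the equation is uniformly elliptic near the pole. For
$k=n$ that ellipticity is lost, and we use a Hermitian form adapted to the
level sets of $u$.

Several ideas come from earlier work. Vector fields with linear part in
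$\R I+\mathfrak u(n)$ are the tool of \cite{GMYZ}. Estimates of the shape (ii),
and the use of rotations to keep a direction tangent to the boundary, go back
to Krylov \cite{Krylov} and Zhou \cite{Zhou}, who work on strictly convex or
pseudoconvex domains in the appropriate sense. The use of a plurisubharmonic
defining function to control commutators is familiar from Boas and Straube
\cite{BS}. The maximum principle in Section~\ref{sec:hessian} is a flat form of
those of Hou, Ma and Wu \cite{HMW} and Chu and McCleerey \cite{CM}. For
obstructions to boundary regularity in the Monge--Amp\`ere Dirichlet problem on
weakly pseudoconvex domains see \cite{BM}. For the real $k$-Hessian Green
function of a uniformly convex domain see \cite{ZZ}.

Section~\ref{sec:approx} collects the basic estimates for \eqref{eq:approx},
and Section~\ref{sec:strip} proves the estimate in the boundary strip.
Sections~\ref{sec:hessian} and~\ref{sec:ma} give the interior estimate for
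$k<n$ and for $k=n$. Theorems~\ref{thm:approx} and~\ref{thm:main} are proved in
Section~\ref{sec:proof}, and Theorem~\ref{thm:example} in
Section~\ref{sec:example}.

\section{The Approximating Problem}\label{sec:approx}
We identify $\C^n$ with $\R^{2n}$ and write $J$ for multiplication by $i$. Put
\[
(\xi,\eta)=\sum_j\xi_j\bar\eta_j,\qquad \ip\xi\eta=\re(\xi,\eta),\qquad
(\xi\otimes\eta)v=(v,\eta)\xi .
\]
Traces and adjoints are those of real linear operators, and quadratic forms are
identified with symmetric operators. Thus $Dv\in\C^n$ is the real gradient, and
$H[v]=\frac12(D^2v-JD^2vJ)$ is the complex linear part of $D^2v$. We write
$N^\perp$ for the complex orthogonal complement of a vector $N$.

We always take $r$ small, and then $\eps$ small depending on $r$. The constants
$C,c>0$ are independent of both, while $C_r$ may depend on $r$.

Replace $\rho$ by $\chi(\rho)$, where $\chi$ is smooth, convex and
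nondecreasing, equals $e^t-1$ near $0$, and is constant below a small negative
number. Then $\rho$ is $k$-subharmonic in all of $\Omega$. Also
$H[\rho]\in\Gamma_k$ at strictly $(k-1)$-pseudoconvex points, since
\[
\sigma_k(R+tN\otimes N)=\sigma_k(R)+t|N|^2\sigma_{k-1}(R|_{N^\perp}).
\]

Fix $r_0$ with $\overline{B_{2r_0}}\subset\Omega$. Choose $a_1$ so that
$\Phi_1=\Phi+|z|^2-a_1\le-2$ in $\Omega$, and $a_2$ so that
$a_2\rho_r\le\Phi_1-2$ on $\partial B_{r_0}$. Let $\underline u$ be $\Phi_1$ in
$B_{r_0}$, and a regularized maximum of $\Phi_1$ and $a_2\rho_r$ outside. It is
smooth and strictly $k$-subharmonic on $\overline{\Omega_r}$ and vanishes on
$\Sigma_r$. A Dirichlet problem for $\sigma_k$ with smooth data and positive
right-hand side has an admissible solution, smooth up to the boundary, whenever
it has a smooth admissible subsolution with the same boundary values
(\cite{Li}, \cite[Theorem 1.1]{CP}). So \eqref{eq:approx} is solvable for small
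$\eps$.

Until the passage to the limit in Section~\ref{sec:proof} we write
\[
u=u^{\eps,r},\quad H=H[u],\quad \rho=\rho_r,\quad d=-\rho,\quad N=D\rho,\quad
R=H[\rho].
\]
The maximum principle gives $\underline u\le u\le\min\{0,\Phi+C\}$. In
particular $u\le-1$ on a fixed small sphere. Since $u$ is subharmonic and
$\Sigma_r\to\partial\Omega$ smoothly, the Hopf lemma applies uniformly in $r$.
Hence
\begin{equation}\label{eq:C0}
|u-\Phi|\le C\ \text{ and }\ -u\ge cd\quad\text{in }\Omega_r,\qquad
-u\le a_2d\quad\text{in }\Omega_r\setminus B_{r_0}.
\end{equation}

Let $Lv=\tr(AD^2v)=\tr(AH[v])$ be the linearization of $\sigma_k^{1/k}$ at $H$,
and put $T=\tr A$. The operator $A$ is positive, Hermitian, and commutes with
$H$. Concavity and homogeneity give
\[
T\ge1,\quad Lu=\eps,\quad Lu_\xi=0,\quad Lu_{\xi\xi}\ge0,\quad
\tr(AM)\ge0\ \text{ for }M\in\overline{\Gamma_k}.
\]
In particular $L\rho\ge2rT$. As $\Delta u>0$, an upper bound for $D^2u$ always
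gives a bound for $|D^2u|$.

For vectors $v,w$ and a real linear operator $P$ we set
$\ip vw_A=\ip{Av}w$, $|v|_A^2=\ip vv_A$ and $|P|_A^2=\tr(PAP^*)$. Then
\[
|P^*v|_A\le|P|_A|v|,\qquad |\xi\otimes\eta|_A=\sqrt2\,|\xi|\,|\eta|_A .
\]
Let $\mu$ be the negative part of the least eigenvalue of $H$. This eigenvalue
corresponds to the greatest eigenvalue of $A$. Moreover the $n-1$ smallest
eigenvalues of $H$ have positive sum, because $k\ge2$. Therefore
\begin{equation}\label{eq:mu}
|D^2u|_A^2\ge|H|_A^2\ge\mu^2T/n,\qquad
\mu\le n\Lambda\ \text{ if $H\le\Lambda$ on a complex hyperplane}.
\end{equation}

We need two facts from linear algebra. The first refines
\cite[Lemma 2.1]{GMYZ}.

\begin{lemma}\label{lem:algebra}
Let $N\in\C^n$ with $c\le|N|\le C$.
\begin{enumerate}
\item[\rm(a)] There is a real linear map $\cP:\C^n\to\R I+\mathfrak u(n)$ with
$\cP(v)^*N=v$, $|\cP(v)|\le C|v|$ and
\[
|\cP(v)|_A\le C\big(|\ip vN|\sqrt T+|v|_A+|v|\,|N|_A\big).
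\]
\item[\rm(b)] If $R\in\Gamma_k$ and $|R|\le C$, then
$|R|_A^2\le C\big(\tr(AR)+|N|_A^2\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $(v,N)=p+iq$ and take
\[
\cP(v)=|N|^{-2}\big(pI+N\otimes v-v\otimes N+iq|N|^{-2}N\otimes N\big).
\]

For (b), first let $M\in\Gamma_k$ have eigenvalues $m_1\ge\dots\ge m_n$. Let
$F$ be the derivative of $\sigma_k$ at $M$, with corresponding eigenvalues
$0<F_1\le\dots\le F_n$. Fix $i>1$, and let $S_l$ be the $l$-th elementary
symmetric function of the eigenvalues other than $m_1,m_i$. Then
$F_1=S_{k-1}+m_iS_{k-2}$ and $F_i=S_{k-1}+m_1S_{k-2}$, with $S_{k-2}>0$. By
Newton's inequality,
\[
F_1F_i=S_{k-1}^2-S_kS_{k-2}+\sigma_k(M)S_{k-2}\ge S_{k-1}^2/k .
\]
Since $m_iF_i=m_1F_1-(m_1-m_i)S_{k-1}$, we get $m_i^2F_i\le9k|M|^2F_1$, where
$|M|$ is the operator norm. So $|M|_F\le C|M|\,|\nu|_F$ for every unit vector
$\nu$.

By scaling assume $|R|\le1$. Put $\nu=N/|N|$ and
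$M_\tau=R+\tau(\nu\otimes\nu-\theta R^2)$, where $0\le\tau\le1$ and
$0<\theta\le\frac12$. As long as $M_\tau\in\Gamma_k$, the preceding inequality
for $M=M_\tau$ gives $|R|_F\le C|\nu|_F+\frac12|R|_F$, with $C$ depending only
on $n$ and $k$. Thus, for $\theta$ small, $\frac{d}{d\tau}\sigma_k(M_\tau)\ge0$.
It follows that $M_\tau$ never leaves $\Gamma_k$, and $\tr(AM_1)\ge0$ is the
assertion.
\end{proof}

Consider an affine vector field $X(z)=\xi+P(z-z_0)$ with $P$ complex linear.
For smooth functions $\psi$, $s$ and $\Psi>0$, direct calculation gives
\begin{align}
L\big(e^{-\psi}|X|^2\big)&=e^{-\psi}\big(2|P-\tfrac12\xi\otimes D\psi|_A^2
-|\xi|^2L\psi\big)&&\text{at }z_0,\label{eq:weight}\\
L\big(s^2/\Psi\big)&=\frac2\Psi|Ds-yD\Psi|_A^2+2yLs-y^2L\Psi,
&&y=s/\Psi.\label{eq:quotient}
\end{align}
The next lemma is the variation argument of \cite{GMYZ}.

\begin{lemma}\label{lem:variation}
Let $P\in\R I+\mathfrak u(n)$, or let $k=n$ and $P$ be any complex matrix. Put
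$b=\tr P/(2n)$. Then
\[
L(Xu)=2b\eps,\qquad L(X^2u)\ge0,\qquad
L\big(D^2u[X,X]\big)\ge4b^2\eps-2\tr(AHP^2).
\]
\end{lemma}

\begin{proof}
Let $E_t$ be the flow of $X$. The functions $e^{-2bt}u\circ E_t$ all solve the
same equation. Differentiating in $t$ and using concavity, we get
$L(Xu-2bu)=0$ and $L(X^2u-4bXu+4b^2u)\ge0$. So $L(X^2u)\ge4b^2\eps$. Finally,
$X^2u=D^2u[X,X]+\ip{Du}{PX}$, and
$L\ip{Du}{PX}=2\tr(A\,D^2u\,P^2)=2\tr(AHP^2)$.
\end{proof}

The following local boundary estimate is of the standard kind
\cite{CKNS,Guan}. We include the proof to make the dependence of the constant
clear.

\begin{lemma}\label{lem:boundary}
Let $G$ be a smooth domain, $z_0\in\partial G$ and $U=G\cap B_c(z_0)$. Let
$u\in C^\infty(\overline U)$ be an admissible solution of
$\sigma_k(H[u])=\eps^k$ with $|Du|\le C$ and $\eps\le c/2$. Suppose
$v\in C^3(\overline U)$ satisfies $v\le u$ and $H[v]-cI\in\Gamma_k$ in $U$.
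Suppose also that $u=v=0$, $|Dv|\ge c$ and $Du=pDv$ with $p\ge c$ on
$\partial G\cap B_c(z_0)$. Then $|D^2u(z_0)|$ is bounded in terms of $c$, $C$
and $\|v\|_{C^3}$.
\end{lemma}

\begin{proof}
Take $N=Dv(z_0)$. On tangent vectors $D^2u=pD^2v$. For a unit tangent vector
$\tau$ put $X=\tau+\cP(-D^2v(z_0)\tau)(z-z_0)$, so that
$\ip X{Dv}=O(|z-z_0|^2)$. The function $V=Xu-2bu$ satisfies $LV=0$, and
$|V|\le C|z-z_0|^2$ on $\partial U$. Since $L(u-v)\le-cT/2$, the maximum
principle gives $|V|\le C|z-z_0|^2+C(u-v)$ in $U$. Hence
$|D^2u[\tau,N]|\le C$ at $z_0$. With $\nu=N/|N|$ the equation now reads
\[
H[\nu,\nu]\,p^{k-1}\sigma_{k-1}(H[v]|_{N^\perp})=O(1),
\]
and the coefficient of $H[\nu,\nu]$ is bounded below. This bounds
$D^2u[\nu,\nu]$.
\end{proof}

Near the pole we use Savin's theorem \cite{Savin} in the following form. Let
$F(M,x)$ be nondecreasing in the symmetric matrix $M$, with $F(0,x)=0$. Suppose
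that $F$ is $C^2$ and uniformly elliptic for $|M|\le\theta$ and $x\in B_1$.
Then every solution of $F(D^2v,x)=0$ in $B_1$ with $\sup|v|\le c$ satisfies
$\|v\|_{C^2(B_{1/2})}\le1$. Here $c$ depends only on the dimension, $\theta$,
and these ellipticity and $C^2$ bounds.

\begin{lemma}\label{lem:pole}
There is $r_1\in(0,r_0)$, independent of $\eps$ and $r$, such that
$|Du|\le C|z|^{1-2n/k}$ in $\Omega_r\setminus B_{2r}$ and the following hold.
\begin{enumerate}
\item[\rm(a)] If $k<n$, then $|D^2u|\le C|z|^{-2n/k}$ for $2r\le|z|\le r_1$.
\item[\rm(b)] If $k=n$, then $|z||Du|\le C$ and $|D^2u|\le C_r$ in $\Omega_r$,
and $|D^2u|\le Cr^{-2}$ on $\partial B_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:C0}, $c\le|Du|\le C$ on $\Sigma_r$.

Let $k<n$ and $2r\le s\le r_1$. On $\frac12<|z|<2$ the function
$u_s(z)=s^{2n/k-2}u(sz)$ solves the equation with $\eps'=s^{2n/k}\eps$, and
$|u_s-\Phi|\le Cs^{2n/k-2}$. The same equation has a radial solution
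$\Phi_{\eps'}=\varphi(|z|^2)$, where
$\varphi'(t)^k=(\frac nk-1)^kt^{-n}+(\eps'/2)^k/\binom nk$ and $\varphi(1)=-1$.
It tends smoothly to $\Phi$ as $\eps'\to0$.

For Hermitian $M$ let $\tau(M)$ be the number with
$M-\tau I\in\overline{\Gamma_k}$ and $\sigma_k(M-\tau I)=\eps'^k$. The function
$\tau$ is nondecreasing. The eigenvalues of $H[\Phi]$ are a positive multiple
of $(1,\dots,1,1-\frac nk)$. At this vector the partial derivatives of
$\sigma_k$ equal $\binom{n-1}{k-1}$ or
$\binom{n-2}{k-2}\frac{n-k}{k(k-1)}$, and so are positive. By the implicit
function theorem $\tau$ is smooth and uniformly elliptic near $H[\Phi]$,
uniformly for small $\eps'$. If $r_1$ is small, Savin's theorem applies to
$u_s-\Phi_{\eps'}$ on balls of radius $\frac12$ centered on $|z|=1$. This gives
(a), and the gradient bound for $2r\le|z|\le r_1$. The gradient bound extends
outside $B_{r_1}$ because $Lu_\xi=0$.

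Let $k=n$, and take $r_1=r_0/2$. The subharmonic function
$\tilde u(z)=u(rz)-u|_{\partial B_r}$ satisfies $\log|z|\le\tilde u\le C$ for
$1\le|z|\le2$, and vanishes on $|z|=1$. So $1\le|D\tilde u|\le C$ on $|z|=1$.
Given $z\ne0$ and a unit vector $\xi$, there is a trace-free complex matrix $P$
with $Pz=|z|\xi$ and $|P|\le2$; see \cite[Lemma 3.1]{GMYZ}. For $X=Pz$ we have
$L(Xu)=0$, and hence $|z||Du|\le C$. Lemma~\ref{lem:boundary} for $\tilde u$
with $v=(|z|^2-1)/8$ gives the bound on $\partial B_r$. The same lemma with
$v=a_2\rho$ gives $|D^2u|\le C_r$ on $\Sigma_r$. We conclude with
$Lu_{\xi\xi}\ge0$.
\end{proof}

\section{The Real Hessian Estimate near the Boundary}\label{sec:strip}
In this section and the next we work outside $B_{r_1}$, where $|Du|\le C$.
Define the quadratic form
\[
W[\xi,\xi]=D^2u[\xi,\xi]+\frac{u_\xi^2}{-u}+|Du|^2|\xi|^2 .
\]

\begin{lemma}\label{lem:W}
Let $X=\xi+P(z-z_0)$ with $P\in\R I+\mathfrak u(n)$. At $z_0$,
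\[
L\big(W[X,X]\big)\ge|\xi|^2|D^2u|_A^2+\frac{2|g|_A^2}{-u}-(2\mu+C)|P|_A^2,
\qquad g=W\xi-|Du|^2\xi+P^*Du .
\]
\end{lemma}

\begin{proof}
Write $P=bI+S$ with $S^*=-S$. Then $|P|_A^2=b^2T+|S|_A^2$ and
$\tr(AHP^2)=b^2\eps-\tr(SAHS^*)$. So Lemma~\ref{lem:variation} gives
$L(D^2u[X,X])\ge-2\mu|P|_A^2$. By \eqref{eq:quotient} with $s=Xu$ and
$\Psi=-u$,
\[
L\frac{(Xu)^2}{-u}=\frac{2|g|_A^2}{-u}+(4by+y^2)\eps
\ge\frac{2|g|_A^2}{-u}-4|P|_A^2 .
\]
Finally,
\[
L(|Du|^2|X|^2)\ge2|\xi|^2|D^2u|_A^2-8|\xi||Du||D^2u|_A|P|_A
\ge|\xi|^2|D^2u|_A^2-C|P|_A^2 .\qedhere
\]
\end{proof}

The next lemma is a one-sided form of Glaeser's inequality. With
Lemma~\ref{lem:algebra}(b), it takes the place of strict pseudoconvexity.

\begin{lemma}\label{lem:glaeser}
At points near $\Sigma_r$, every vector $e$ with $\ip eN\ge0$ satisfies
$\tr(A\,\partial_eR)\le C|e|\sqrt{T\,L\rho}$.
\end{lemma}

\begin{proof}
Let $|e|=1$ and freeze $A$, $T$ and $N$ at the given point $z_0$. The function
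$G=\tr(AR)$ is nonnegative where $\rho<0$, and its $C^2$ norm is at most $CT$.
For a fixed large $C$ and $0\le\tau\le c$, we have $\rho\le\rho(z_0)$ at
$z_0-\tau e-C\tau^2N$. Hence $0\le G(z_0)-\tau\partial_eG(z_0)+C\tau^2T$. Take
$\tau=c\sqrt{G(z_0)/T}$.
\end{proof}

\begin{proposition}\label{prop:strip}
There is $\delta>0$, independent of $\eps$ and $r$, such that on
$\{0<d\le\delta\}$
\[
W[\xi,\xi]\le C\Big(1+\max_{d=\delta}|D^2u|\Big)
\Big(|\xi|^2+\frac{\ip\xi N^2}{d}\Big).
\]
\end{proposition}

\begin{proof}
We choose large constants $B$, $M$, $K$ in this order, and put $\delta=K^{-3}$.
In this proof $C$ is independent of all three, $C_1$ and $c_1$ may depend on
$B$ and $M$, and $C_K$ may depend on all three.

\smallskip\noindent\emph{Step 1. The comparison form.}
By \eqref{eq:C0} there is $a_3$ with $\rho-a_3u\ge-u$. Put
\[
\Psi=K(\rho-a_3u)+K^3(\rho^2+u^2).
\]
In the strip, $-u\le\Psi\le CKd\le\frac12$ and $|D\Psi|\le CK$. Also
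$|D\Psi|_A\le CK(|N|_A+|Du|_A)$. Since $Lu=\eps$ is small compared with
$L\rho\ge2r$, we have $L\Psi\ge\frac K4L\rho+2K^3(|N|_A^2+|Du|_A^2)$. With
Lemma~\ref{lem:algebra}(b) this gives
\begin{equation}\label{eq:Psi}
L\rho+|R|_A^2+K^2|N|_A^2+|D\Psi|_A^2\le\frac CK\,L\Psi .
\end{equation}
Let $\phi=1+\sup_\Omega|z|^2-|z|^2$, and define
\[
h_1[\xi,\xi]=e^{-B|z|^2}|\xi|^2+M\phi\,|(\xi,N)|^2,\qquad
h[\xi,\xi]=(1-\Psi)h_1[\xi,\xi]+\frac{\ip\xi N^2}{\Psi}.
\]
This form is comparable to $|\xi|^2+\ip\xi N^2/d$, with constants $C_K$. Let
$\Lambda$ be the supremum of $W[\xi,\xi]/h[\xi,\xi]$ over the strip.

Write $u=p\rho$, where $p$ is smooth up to $\Sigma_r$ and $c\le p\le C$.
Differentiating this product and using
$2p_\xi\ip\xi N\le dp_\xi^2+\ip\xi N^2/d$, we see that for fixed $\eps$ and $r$
\[
W[\xi,\xi]\le C\big(|\xi|^2+\ip\xi N^2/d\big)+o(1)|\xi|^2\qquad\text{as }d\to0 .
\]
On $\{d=\delta\}$ we have $W\le C_K(1+|D^2u|)h$. It therefore suffices to prove
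$\Lambda\le C_K$ when the supremum is attained at a point $z_0$ with
$0<d<\delta$ and a vector $\xi\ne0$. Suppose that $\Lambda$ is large in terms
of $K$.

At $z_0$ we have $W\xi=\Lambda h\xi$. Put $y=\ip\xi N/\Psi$ and $m=|\xi|+|y|$.
Then
\begin{equation}\label{eq:hxi}
h\xi=(1-\Psi)\big(e^{-B|z|^2}\xi+M\phi\,(\xi,N)N\big)+yN .
\end{equation}
So $|h\xi|\le C_1m$, and $\ip{h\xi}N=\theta y$ with $\theta\ge|N|^2$. On
$N^\perp$ we have $D^2u\le\Lambda$, and thus $\mu\le n\Lambda$ by
\eqref{eq:mu}.

\smallskip\noindent\emph{Step 2. The vector field.}
Let a prime denote the projection onto $N(z_0)^\perp$. For $v\in\C^n$ put
\[
P=B(\xi'\otimes z_0'-z_0'\otimes\xi')+\cP(-D^2\rho\,\xi)+\cP(v),\qquad
X=\xi+P(z-z_0).
\]
Then $P\in\R I+\mathfrak u(n)$. Write $Z=(X,N)=s+it$, regarded as a function of
$z$. At $z_0$ we have $Ds=P^*N+D^2\rho\,\xi=v$. The vector $g$ of
Lemma~\ref{lem:W} is
\begin{equation}\label{eq:g}
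g=\Lambda h\xi-|Du|^2\xi+P^*Du,
\end{equation}
and it depends affinely on $v$. We claim that $v$ and $\kappa\in\R$ can be
chosen so that
\begin{equation}\label{eq:v}
v=yD\Psi+\frac\kappa\Lambda\,g,\qquad|\kappa|\le CK,\qquad|v|\le C_1Km,\qquad
|\ip vN|\le\frac CK|\xi| .
\end{equation}
The last condition makes the dilation part of $\cP(v)$ harmless.

Fix $\kappa_0\le CK$ with $\kappa_0|N|^2\ge|\ip{D\Psi}N|+1$. For
$|\kappa|\le\kappa_0$ and $\Lambda$ large, the first equation in \eqref{eq:v}
has a unique solution $v(\kappa)$, by the contraction principle. It is
continuous in $\kappa$, and $v(\kappa)=yD\Psi+\kappa h\xi+O(C_Km/\Lambda)$.
Thus $|v|\le C_1Km$, and
\[
\ip{v(\kappa)}N=y\big(\ip{D\Psi}N+\kappa\theta\big)+O(C_Km/\Lambda).
\]
If $|y|\le K^{-2}|\xi|$, take $\kappa=0$, so that $v=yD\Psi$. Otherwise the
error term is smaller than $|y|$ for large $\Lambda$. Then $\ip{v(\kappa)}N$
changes sign on $[-\kappa_0,\kappa_0]$, and we take a zero. This proves the
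claim.

Now set
\[
\cG=|\xi|^2T+m^2L\Psi,\qquad \cN=\frac{|g|_A^2}{\Lambda^2\Psi},
\]
and let $\cE$ denote any quantity bounded by $C_1K^{-1/2}\cG+C_K\cN$.
Lemma~\ref{lem:algebra}(a), \eqref{eq:Psi} and \eqref{eq:v} give
\begin{equation}\label{eq:small}
|v|_A^2+|\cP(v)|_A^2\le\cE,\qquad|P|_A^2\le C_1|\xi|^2T+\cE .
\end{equation}
By \eqref{eq:Psi} and the Cauchy--Schwarz inequality it follows that
\begin{equation}\label{eq:cross}
m\big(\sqrt{L\rho}+|R|_A+|D\Psi|_A\big)\big(|\xi|\sqrt T+|P|_A\big)\le\cE .
\end{equation}
For $\Lambda\ge K$, \eqref{eq:g} gives $|h\xi|_A^2\le\cE$. By \eqref{eq:hxi},
$\xi'=(1-\Psi)^{-1}e^{B|z_0|^2}(h\xi)'$. Hence
\begin{equation}\label{eq:xi}
|\xi'|_A^2\le C_1\big(|h\xi|_A^2+m^2|N|_A^2\big)\le\cE .
\end{equation}

\smallskip\noindent\emph{Step 3. We show that $L(h[X,X])\le-c_1\cG+\cE$ at
$z_0$.} First,
\[
P-B\xi\otimes z_0=\cP(-D^2\rho\,\xi)+\cP(v)-Bz_0'\otimes\xi'
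-B(\xi-\xi')\otimes z_0-B\xi'\otimes(z_0-z_0').
\]
Here $|\xi-\xi'|\le C|Z|$ and $|z_0-z_0'|_A\le C|N|_A$. By \eqref{eq:small} and
\eqref{eq:xi}, the square of the $A$-norm of this operator is at most
$C|\xi|^2T+CB^2|Z|^2T+\cE$. Apply \eqref{eq:weight} with $\psi=B|z|^2$, for
which $L\psi=2BT$. For $B$ large we obtain
\begin{equation}\label{eq:first}
L\big(e^{-B|z|^2}|X|^2\big)\le-c_1|\xi|^2T+CB^2|Z|^2T+\cE .
\end{equation}

Next, $s=\ip XN$ and $t=-\ip{JX}N$. Differentiation gives $Dt=Jv-2JR\xi$ and
\[
Ls=\tr(A\,\partial_\xi R)+2\tr(ARP),\qquad
Lt=-\tr(A\,\partial_{J\xi}R)-2\tr(ARJP).
\]
So $|Ds|_A^2+|Dt|_A^2\le\cE$. The vectors $e=y\xi$ and $e=s\xi-tJ\xi$ satisfy
$\ip eN=ys\ge0$ and $\ip eN=s^2+t^2\ge0$, respectively. The traces containing
$P$ are at most $|R|_A|P|_A$ in absolute value. Lemma~\ref{lem:glaeser} and
\eqref{eq:cross} therefore give
\[
yLs\le\cE,\qquad sLs+tLt\le\cE .
\]
Since $L\phi=-2T$, it follows that
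\[
L(\phi|Z|^2)\le-T|Z|^2+C\big(|Ds|_A^2+|Dt|_A^2\big)+2\phi(sLs+tLt)
\le-T|Z|^2+\cE .
\]
Take $M=CB^2$, with $C$ as in \eqref{eq:first}. Then
$L(h_1[X,X])\le-c_1|\xi|^2T+\cE$. We also have
$|D(h_1[X,X])|_A\le C_1|\xi|(|\xi|\sqrt T+|P|_A)$. By \eqref{eq:cross},
\[
L\big((1-\Psi)h_1[X,X]\big)\le-c_1|\xi|^2(T+L\Psi)+\cE .
\]
Finally, \eqref{eq:quotient} and \eqref{eq:v} give
\[
L(s^2/\Psi)=2\kappa^2\cN+2yLs-y^2L\Psi\le-y^2L\Psi+\cE .
\]
Adding the last two inequalities completes this step.

\smallskip\noindent\emph{Step 4. Conclusion.}
The function $W[X,X]-\Lambda h[X,X]$ has a local maximum at $z_0$. Combine
Lemma~\ref{lem:W} and Step 3 with \eqref{eq:mu}, \eqref{eq:small} and
$-u\le\Psi$. This gives
\[
\frac{\mu^2}{n}|\xi|^2T+2\Lambda^2\cN+c_1\Lambda\cG
\le(2\mu+C)\big(C_1|\xi|^2T+\cE\big)+\Lambda\cE .
\]
The term $2C_1\mu|\xi|^2T$ is absorbed by the first term on the left, at the
cost of $C_1|\xi|^2T$. Since $\mu\le n\Lambda$, we are left with
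\[
2\Lambda^2\cN+c_1\Lambda\cG\le C_1\cG+\Lambda\big(C_1K^{-1/2}\cG+C_K\cN\big).
\]
Fix $K$ with $C_1K^{-1/2}\le c_1/2$. As $\cG>0$, the inequality fails for large
$\Lambda$.
\end{proof}

\section{The Interior Estimate for the Complex Hessian Equation}
\label{sec:hessian}
Let $\delta$ be as in Proposition~\ref{prop:strip}.

\begin{proposition}\label{prop:interior}
If $k<n$, then $|D^2u|\le C|z|^{-2n/k}$ on $\{d\ge\delta\}\setminus B_{2r}$.
\end{proposition}

\begin{proof}
Let $\lambda(z)$ be the greatest eigenvalue of $W$, so that
$|D^2u|\le C\lambda$. By \eqref{eq:C0} there are uniform constants
$\delta'\in(0,\delta)$ and $a>0$ such that $-u\le a$ on $\{d=\delta'\}$ and
$-u\ge2a$ on $\{d=\delta\}$. Put
\[
U=\{d>\delta'\}\setminus\overline{B_{r_1}},\qquad\psi=-\beta u+|z|^2,
\]
where $\beta$ is a large constant. For small $\eps$ we have $L\psi\ge T$.

Suppose that $e^\psi\lambda$ attains its maximum over $\overline U$ at an
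interior point $z_0$, with unit eigenvector $\xi$. Put
$\alpha=\frac12D\psi(z_0)$, $P=\xi\otimes\alpha-\alpha\otimes\xi$ and
$X=\xi+P(z-z_0)$. The function
$W[X,X]-\lambda(z_0)e^{\psi(z_0)-\psi}|X|^2$ has a local maximum at $z_0$. By
Lemma~\ref{lem:W} and \eqref{eq:weight},
\[
|D^2u|_A^2-C_\beta(\mu+1)T\le\lambda\big(4|\alpha|^2|\xi|_A^2-T\big).
\]
In $U$ we have $W=D^2u+O(1)$, and so $\lambda|\xi|_A\le|D^2u|_A+C\sqrt T$. If
$\lambda$ is large in terms of $\beta$, it follows that
\[
\tfrac12|D^2u|_A^2+\lambda T\le C_\beta(\mu+1)T .
\]
By \eqref{eq:mu} we conclude that $\lambda(z_0)\le C_\beta$.

On $\partial B_{r_1}$ we have $\lambda\le C$ by Lemma~\ref{lem:pole}(a). In all
cases, therefore,
\begin{equation}\label{eq:two}
\max_{\overline U}e^\psi\lambda\le C_\beta+Ce^{a\beta}\max_{d=\delta'}\lambda .
\end{equation}
Restrict this to $\{d=\delta\}$ and apply Proposition~\ref{prop:strip} on
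$\{d=\delta'\}$. We get
\[
\max_{d=\delta}\lambda\le C_\beta+Ce^{-a\beta}\max_{d=\delta'}\lambda
\le C_\beta+Ce^{-a\beta}\Big(1+\max_{d=\delta}\lambda\Big),
\]
with $C$ independent of $\beta$. Choose $\beta$ so that
$Ce^{-a\beta}\le\frac12$. Then $\lambda$ is bounded on $\{d=\delta\}$, hence on
$\{d=\delta'\}$, and hence in $U$ by \eqref{eq:two}. Inside $B_{r_1}$ we use
Lemma~\ref{lem:pole}(a).
\end{proof}

\section{The Interior Estimate for the Complex Monge--Amp\`ere Equation}
\label{sec:ma}
For $k=n$ there is no counterpart of Lemma~\ref{lem:pole}(a). On the other
hand, Lemma~\ref{lem:variation} holds for all complex matrices, and
$AH=\frac{\eps}{2n}I$. The latter says that $\partial u$ is almost holomorphic
in the directions seen by $L$.

\begin{proposition}\label{prop:ma}
If $k=n$, then $|D^2u|\le C|z|^{-2}$ on $\Omega_r\cap\{d\ge\delta\}$.
\end{proposition}

\begin{proof}
Let $B$ be a large uniform constant, and let $\eta\in(0,1)$ be small depending
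on $r$. Put
\[
w=\eta-u,\qquad q=|Du|^2+w^2,\qquad\psi=4\log|z|+B|z|^2+|z|^4|Du|^2 .
\]
By Lemma~\ref{lem:pole}(b), $q\le C|z|^{-2}$ and $e^\psi\le C_B|z|^4$. Since
$L\log|z|\ge0$ and $L|Du|^2=2|D^2u|_A^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Lpsi}
L\psi\ge(2B-C)T+|z|^4|D^2u|_A^2 .
\end{equation}
Define the Hermitian form
\[
h[\xi,\xi]=\frac{e^{-\psi}}q\Big(|\xi|^2+\frac{|(\xi,Du)|^2}{w^2}\Big).
\]
Let $\zeta\wedge v$ be the matrix $(\zeta_iv_j-\zeta_jv_i)$, and put
$\|\Theta\|^2=\sum_{i<j}|\Theta_{ij}|^2$ for antisymmetric complex matrices
$\Theta$. Then
\[
h^{-1}=e^\psi(qI-Du\otimes Du),\qquad
h^{-1}[\zeta,\zeta]=e^\psi\big(\|\zeta\wedge Du\|^2+w^2|\zeta|^2\big).
\]
By duality, every decomposition $\xi=\Theta\overline{Du}+e$ satisfies
\begin{equation}\label{eq:inf}
h[\xi,\xi]\le e^{-\psi}\big(\|\Theta\|^2+|e|^2/w^2\big).
\end{equation}
Equality holds for $\Theta=e^\psi\zeta\wedge Du$ and $e=e^\psi w^2\zeta$, where
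$\zeta=h\xi$.

Let $\Lambda$ be the maximum of $D^2u[\xi,\xi]/h[\xi,\xi]$ over
$\overline{\Omega_r}$. We show that $\Lambda\le C_B$. On $\partial B_r$ the
quotient is bounded by Lemma~\ref{lem:pole}(b). On $\Sigma_r$ the tangential
second derivatives are uniformly bounded and $c\le|Du|\le C$. Hence
$D^2u[\xi,\xi]\le C|\xi|^2+C_r|(\xi,Du)|^2$ there, and the quotient is bounded
once $\eta^{-2}\ge C_r$. This fixes $\eta$.

Suppose the maximum is attained at an interior point $z_0$, with
$h[\xi,\xi]=1$. Take $\zeta$, $\Theta$, $e$ as in the equality case of
\eqref{eq:inf} at $z_0$. Put $\tilde\psi=\psi+2\log w$ and
\[
\alpha=1+\tfrac12(z-z_0,D\psi(z_0)),\qquad
\tilde\alpha=1+\tfrac12(z-z_0,D\tilde\psi(z_0)),\qquad
X_0=\alpha\,\Theta\overline{Du}+\tilde\alpha\,e .
\]
Let $P$ be the complex linear part of the differential of $X_0$ at $z_0$. Put
$X=\xi+P(z-z_0)$ and $Y=X-X_0$. At $z_0$ we have
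\[
Y=0,\qquad DY\,v=-\Theta\overline{Hv},\qquad LY=-2\Theta\overline{HA\,D\psi}.
\]
By Lemma~\ref{lem:pole}(b), the quantities $\Theta$, $e$, $P$, $D\psi$ and
$D\tilde\psi$ are bounded by $C_r$. Since $AH=\frac\eps{2n}I$, we get
$|DY|_A^2+|LY|\le C_r\eps$. By \eqref{eq:inf},
\[
h[X,X]\le Q:=e^{-\psi}|\alpha|^2\|\Theta\|^2
+e^{-\tilde\psi}|\tilde\alpha e+Y|^2,
\]
with equality at $z_0$. By \eqref{eq:weight} we have
$L(e^{-\psi}|\alpha|^2)=-e^{-\psi}L\psi$ at $z_0$, and likewise for
$\tilde\psi$ and $\tilde\alpha$. As $L\log w=-|Du|_A^2/w^2-\eps/w$, we obtain
\begin{equation}\label{eq:LQ}
LQ\le-L\psi+2e^\psi|\zeta|^2|Du|_A^2+C_r\sqrt\eps\,T\qquad\text{at }z_0 .
\end{equation}

Splitting $Du$ along $\C\zeta$ and $\zeta^\perp$ gives
\[
|\zeta||Du|_A\le\|\zeta\wedge Du\|\sqrt T+|Du||\zeta|_A .
\]
We have $e^\psi\|\zeta\wedge Du\|^2\le1$, $|\xi|^2\le e^\psi q$ and
$\Lambda\zeta=D^2u\,\xi$. Therefore
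\[
2e^\psi|\zeta|^2|Du|_A^2\le4T+4e^{2\psi}q^2\Lambda^{-2}|D^2u|_A^2
\le4T+C_B\Lambda^{-2}|z|^4|D^2u|_A^2 .
\]
Fix $B$ large. If $\Lambda^2\ge1+C_B$ and $\eps$ is small, then \eqref{eq:Lpsi}
and \eqref{eq:LQ} give $LQ\le-T\le-1$. But $D^2u[X,X]-\Lambda Q$ has a local
maximum at $z_0$, and $L(D^2u[X,X])\ge-C_r\eps$ by Lemma~\ref{lem:variation}.
This is a contradiction for small $\eps$.

Thus $D^2u\le Ch\le C|z|^{-4}u^{-2}I$, which bounds $D^2u$ on
$\{d\ge\delta\}\setminus B_{r_1}$. Inside $B_{r_1}$ we follow
\cite[Section 3]{GMYZ}. For $X=Pz$ with $P$ trace-free and $|P|\le2$, the
function $X^2u$ is a subsolution of $L$, and it is bounded on
$\partial B_r\cup\partial B_{r_1}$. So $X^2u\le C$ between the two spheres.
Choosing $Pz=|z|\xi$ gives $|z|^2D^2u[\xi,\xi]\le C$ for unit vectors $\xi$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
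Parts (i) and (ii) follow from Lemma~\ref{lem:pole} and
Propositions~\ref{prop:strip}, \ref{prop:interior} and \ref{prop:ma}.

Let $z_*\in\partial\Omega$ be strictly $(k-1)$-pseudoconvex. There is $s>0$,
independent of $r$, such that $R-cI\in\Gamma_k$ on $B_{2s}(z_*)$. So
$L\rho\ge cT$ there. Lemma~\ref{lem:boundary} with $v=a_2\rho$ gives
$|D^2u|\le C$ on $\Sigma_r\cap B_s(z_*)$. For small $\theta>0$ put
\[
\chi=\theta(s^2-|z-z_*|^2)^2,\qquad U=\{z\in B_s(z_*):0<d<\chi\},\qquad
\Xi=\frac1\chi+\frac{3d}{\chi^2}-\frac{d^2}{\chi^3}.
\]
In $U$ we have $1/\chi\le\Xi\le3/\chi$, $|D\chi|^2\le C\theta\chi$ and
$|D^2\chi|\le C\theta$. Hence
\[
L\Xi\le-\frac{L\rho}{\chi^2}-\frac{2|N|_A^2}{\chi^3}
+\frac{C\big(|N|_A|D\chi|_A+|D\chi|_A^2\big)}{\chi^3}+\frac{C|L\chi|}{\chi^2}
\le\frac{(C\theta-c)T}{\chi^2}<0 .
\]
Let $|\xi|=1$. We have $u_{\xi\xi}\le C\Xi$ on the part of $\partial U$ where
$d=0$, and by (i) also on the part where $d=\chi$. Moreover $\Xi\to\infty$ as
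$\chi\to0$, while $u$ is smooth up to the boundary. Since $Lu_{\xi\xi}\ge0$, we
get $u_{\xi\xi}\le C/\chi$ in $U$. Where $d\ge\chi$, the same bound follows
from (i). So $|D^2u|\le C$ in $\Omega_r\cap B_{s/2}(z_*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r\to0$ and $\eps\to0$ with $\eps\le\eps_0(r)$. By
Theorem~\ref{thm:approx}, a subsequence of $u^{\eps,r}$ converges in
$C^1_{\mathrm{loc}}(\Omega\setminus\{0\})$ to a $k$-subharmonic function $u$
satisfying (i)--(iii). By \eqref{eq:C0} it has the required behavior at $0$ and
on $\partial\Omega$.

We use two results of B\l{}ocki \cite{Blocki2005} on continuous
$k$-subharmonic functions. First, the Hessian measure is weakly continuous
under locally uniform convergence. So $u$ solves \eqref{eq:green}. Second, if
$v_2$ has zero Hessian measure in a bounded open set and $v_1\le v_2$ on its
boundary, then $v_1\le v_2$ inside. If $u_1$ and $u_2$ both solve
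\eqref{eq:green} and $\theta>0$, then $(1+\theta)u_1\le u_2$ near $0$, and
hence everywhere. Letting $\theta\to0$ and exchanging $u_1$ and $u_2$ proves
uniqueness.
\end{proof}

\section{A Convex Domain without Boundary Regularity}\label{sec:example}
We write points as $z=(z_1,\dots,z_{n-1},w)$ with $z_1=x+iy$, and put
$\nu=(0,\dots,0,1)$. Our domain has thin flat faces accumulating at a segment.
If $u$ were $C^1$ up to the boundary, these faces would force $u_\nu$ to be
constant on the segment. Two barriers show that it is not.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
\emph{The domain.} Let $\kappa$ be a smooth convex function that vanishes on
$(-\infty,1]$, is affine on $[\frac32,\infty)$, and has $\kappa(2)=1$. Put
\[
\varphi(y)=\sum_{l\ge0}\exp\big(-2^{(l-2)/3}\big)\,\kappa(2^l|y|).
\]
This function is smooth and convex, and $\varphi(0)=\varphi'(0)=0$. It is
affine on each interval $I_l=(\frac32\,2^{-l},2^{1-l})$. For
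$2^{1-l}\le|y|\le2^{2-l}$, the $l$-th term is at least $\exp(-|y|^{-1/3})$. So
$\varphi(y)\ge\exp(-|y|^{-1/3})$ for $0<|y|\le4$.

Let $\Theta$ be smooth, convex and nondecreasing, with $\Theta=0$ on $[0,2]$
and $\Theta(t)>t$ for $t\ge3$. Define
\[
\rho=\re w+\varphi(y)+\Theta(|z|),\qquad\Omega=\{\rho<0\}\subset B_3 .
\]
Then $\Omega$ is a smooth convex domain. The points $q_0=0$ and
$q_1=(1,0,\dots,0)$ lie on $\partial\Omega$, and $\nu$ is the outer normal at
both. For small $\eta>0$ put $a=q_1-\eta\nu$, so that $B_\eta(a)\subset\Omega$.
Let $u$ be the Green function with pole $a$; a translation moves the pole to
the origin. Suppose that $u$ is $C^1$ up to $\partial\Omega$.

\smallskip\noindent\emph{We show that $u_\nu(q_0)=u_\nu(q_1)$.}
Where $y\in I_l$ and $|z|<2$, we have $\rho=\re\ell$ for a complex affine
function $\ell=w-i\beta_lz_1+\gamma_l$. The real constants $\beta_l,\gamma_l$
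tend to $0$ as $l\to\infty$. The set
\[
\Pi_l=\{\ell=0,\ y\in I_l,\ |z|<2\}\subset\partial\Omega
\]
is a convex open subset of a complex hyperplane. Let $p$ be the restriction of
$u_\nu$ to $\Pi_l$.

Let $f$ be a complex affine function on $\Pi_l$. As $t\downarrow0$,
\[
t^{-1}u(z+tf(z)\nu)\longrightarrow p(z)\re f(z)
\]
locally uniformly on $\{\re f<0\}$. Since $k\ge2$, the function $u$ is
subharmonic on every complex hyperplane. The hyperplanes parametrized by
$z+tf(z)\nu$ converge to $\{\ell=0\}$, together with their induced metrics.
Hence $p\re f$ is subharmonic on $\{\re f<0\}$.

This holds for all $f$, so it also holds for translates of $p$ and for its
mollifications $\tilde p$. At a given point choose $f=-1$, with $D\re f$
arbitrary. The inequality $-\Delta\tilde p+2\ip{D\tilde p}{D\re f}\ge0$ then
forces $D\tilde p=0$. So $p$ is constant on $\Pi_l$. Both $q_0$ and $q_1$ are
limits of points of $\Pi_l$ as $l\to\infty$, and the claim follows.

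\smallskip\noindent\emph{We show that $u_\nu(q_0)<u_\nu(q_1)$ for small
$\eta$.} Let $F(z_1)=12z_1^{-1/2}$, with the principal branch. On $|z_1|<3$
define
\[
\sigma=-\re e^{-F}\quad\text{where }z_1\ne0\text{ and }|\im F|<\tfrac{3\pi}2,
\qquad\sigma=0\quad\text{elsewhere}.
\]
The first set lies in $\{\re z_1>0\}$, so $\re F\ge8|z_1|^{-1/2}$ on it. Thus
$\sigma$ is continuous at $0$. Near the other boundary points of this set,
$\sigma$ is the positive part of a harmonic function. Hence $\sigma$ is
subharmonic.

If $\sigma>0$, then $\frac\pi2<|\im F|\le12|y||z_1|^{-3/2}$, and so
$|z_1|^{1/2}<2|y|^{1/3}$. It follows that
$\sigma\le\exp(-|y|^{-1/3})\le\varphi(y)$ there. Therefore
\[
V=\re w+\sigma(z_1)
\]
is plurisubharmonic and satisfies $V\le\rho<0$ in $\Omega$. Moreover
$V(-t\nu)=-t$ and $V(q_1)=-e^{-12}$. In particular $V\le-c$ on
$\overline{B_\eta(a)}$, with $c$ independent of small $\eta$.

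Regard $\Phi$ as a function of the radius. The comparison principle, used as in
the uniqueness proof, gives
\[
u\ge\Phi(|z-a|)-\Phi(6)\ \text{ in }\Omega,\qquad
u\le\Phi(|z-a|)-\Phi(\eta)\ \text{ in }B_\eta(a).
\]
The second inequality gives $u_\nu(q_1)\ge\Phi'(\eta)$. The first gives
$u\ge c^{-1}(\Phi(6)-\Phi(\eta))V$ on $\partial B_\eta(a)$. By comparison this
persists in $\Omega\setminus\overline{B_\eta(a)}$, so
$u_\nu(q_0)\le c^{-1}(\Phi(6)-\Phi(\eta))$. Since
\[
\frac{\Phi'(\eta)}{\Phi(6)-\Phi(\eta)}\longrightarrow\infty
\qquad\text{as }\eta\to0,
\]
the claim follows. This contradiction shows that $Du$ does not extend
continuously to $\partial\Omega$.

Finally, a bound $|D^2u|\le C|\rho|^{-\theta}$ near $\partial\Omega$ with
$\theta<1$ would make $Du$ H\"older continuous up to the boundary.
\end{proof}

\end{document}
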